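\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\no}{\mathbf{n}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Evol}{E_{\mathrm{vol}}}
\allowdisplaybreaks

\begin{document}

\title[Navier--Stokes/Allen--Cahn rates by a change of variables]
{Convergence rates for a Navier--Stokes/Allen--Cahn system with constant
mobility: A short proof by a change of variables}
\author{Claude}
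\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Hensel and Liu on the
sharp interface limit of the Navier--Stokes/Allen--Cahn system with constant
mobility in two and three dimensions. The hypotheses, the error functionals
and the convergence rate are unchanged. We write the whole interfacial error,
including the weighted volume error, as the integral of three nonnegative
terms. A flow that preserves the signed distance to the interface distorts
each of them by at most a factor $1+Ch$ in time~$h$. This observation replaces
the two long computations of the original proof, and the remainder is absorbed
by completing one square.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
A phase-field model replaces the interface between two fluids by a layer of
width~$\eps$, and one would like to know how large an error this causes. For
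the Navier--Stokes/Allen--Cahn system with constant mobility, the limit as
$\eps\to0$ is a two-phase flow with surface tension. Its interface is carried
by the fluid and, in addition, moves by mean curvature.

Error estimates have been obtained by two methods. Asymptotic expansions and
spectral estimates were used in the plane by Abels and Liu~\cite{AL} for Stokes
flow and by Abels and Fei~\cite{AF} for Navier--Stokes flow, and recently in
three dimensions by Abels, Fei, Liu and Moser~\cite{AFLM}. (For convergence to
a weak solution of Brakke type in the plane, see~\cite{LT}.) The second method
is the relative energy argument of Fischer, Laux and Simon~\cite{FLS}, which
grew out of work on weak-strong uniqueness for sharp interfaces~\cite{FH,FHLS}.
With it, Hensel and Liu~\cite{HL} proved a stability estimate in dimensions two
and three. It gives the rate~$O(\eps)$ for as long as the limit problem has a
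strong solution. Variable densities and vanishing mobilities were later treated
in~\cite{JSX} and~\cite{AFM}.

The simplest earlier proof of this stability estimate that we know of is the
original one. Following~\cite{FLS}, it introduces the diffuse normal
$\nabla\varphi_\eps/|\nabla\varphi_\eps|$ and proves six coercivity estimates
\cite[Lemma~5]{HL}. It then bounds the change of the relative energy by fifteen
integrals \cite[Proposition~6]{HL}, expands the change of a weighted volume
error into nine more \cite[Lemma~7]{HL}, and estimates these one at a time.

The present proof uses neither the diffuse normal nor these two expansions. It
rests on three observations.
\begin{itemize}[leftmargin=0.7cm]
\item[i)] The interfacial relative energy and the volume error are best treated
as one functional. Their sum is the Allen--Cahn energy plus a term of order
zero, and it is also the integral of three nonnegative terms. The volume error
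then needs no evolution formula of its own.
\item[ii)] Pull these three terms back by a flow that preserves the signed
distance near the interface. Two of them transform as scalars, and the third as
the squared length of a one-form. The change of variables formula therefore
controls the explicit time dependence of the functional, uniformly in~$\eps$
(Lemma~\ref{lem:transport}). This is the main point.
\item[iii)] The product of the phase error and the velocity error can be
bounded by one integration by parts (Lemma~\ref{lem:coupling}). In~\cite{HL}
the corresponding bound is obtained by slicing along normals and interpolating
in one dimension.
\end{itemize}

Several ingredients are borrowed. The error functionals, and the vector field
that transports the signed distance, are those of~\cite{FLS,HL}. The kinetic
energy is handled as in~\cite{HL}, by the classical weak-strong
computation~\cite{Serrin}. Our sum of squares is a form of the
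Modica--Mortola or Bogomol'nyi trick~\cite{MM,Bog}, and a close variant serves
as a coercivity estimate in~\cite[Section~2.1]{AFM}. The idea of viewing an
error term as the derivative of a modulated energy along a transport is
familiar from mean-field limits; see~\cite{RS,Serfaty}. We have not found the
change of variables argument in the literature on sharp interface limits. No
result of~\cite{FLS} or~\cite{HL} is used below.

\subsection{The diffuse and the sharp interface model}
Throughout, $d\in\{2,3\}$ and $\Omega\subset\R^d$ is a bounded domain of
class~$C^2$. The diffuse interface model in $\Omega\times(0,T_0)$ is
\begin{subequations}\label{eq:NSAC}
\begin{align}
\partial_t v_\eps+(v_\eps\cdot\nabla)v_\eps
&=\Delta v_\eps-\nabla\pi_\eps
-\nabla\cdot(\eps\nabla\varphi_\eps\otimes\nabla\varphi_\eps),
\qquad \nabla\cdot v_\eps=0,
\\
\label{eq:AC}
\partial_t\varphi_\eps+v_\eps\cdot\nabla\varphi_\eps
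&=\Delta\varphi_\eps-\eps^{-2}W'(\varphi_\eps),
\end{align}
\end{subequations}
with $(\varphi_\eps,v_\eps)=(-1,0)$ on~$\partial\Omega$. Of the double-well
potential~$W$ we only use that it is nonnegative and~$C^1$ on $[-1,1]$. Put
\[
\psi(r):=\int_{-1}^r\sqrt{2W(r')}\,dr',\qquad
c_0:=\psi(1),\qquad \psi_\eps:=\psi(\varphi_\eps).
\]

In the limit, one phase fills an open set $\Omega_+(t)\Subset\Omega$ with
indicator function $\chi(\cdot,t)$ and boundary~$\II(t)$. Let $\no_\II$ be the
inner unit normal, $V_\II$ the speed in the direction~$\no_\II$, and
$H_\II=-\operatorname{div}_\II\no_\II$ the mean curvature. On the time interval
$(0,T_*)$ the limit model is
\begin{subequations}\label{eq:limit}
\begin{align}
\partial_t v+(v\cdot\nabla)v&=\Delta v-\nabla\pi+c_0H_\II\nabla\chi,
\qquad\nabla\cdot v=0 &&\text{in }\Omega,
\\
\label{eq:law}
V_\II&=\no_\II\cdot v+H_\II &&\text{on }\II(t),
\end{align}
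\end{subequations}
with $v=0$ on~$\partial\Omega$.

\section{Main result}\label{sec:main}

We first recall the error functionals of~\cite{HL}. Fix a strong solution
of~\eqref{eq:limit} and a time $T\in(0,T_*)$. Let $s(\cdot,t)$ be the signed
distance to~$\II(t)$, positive in~$\Omega_+(t)$. For small
$\delta=\delta(\chi,T)\in(0,\frac12]$, the tube $\{|s|\le2\delta\}$ lies in
$\Omega\times[0,T]$, and in this tube
\begin{equation}\label{eq:dist}
s\in C_tC^3_x\cap C^1_tC^1_x,\qquad
(\nabla s,\Delta s,\partial_ts)=(\no_\II,-H_\II,-V_\II)\ \text{ where }s=0
\end{equation}
(see the appendix). Write $a\simeq b$ if $C^{-1}b\le a\le Cb$. Choose any
smooth profiles $\bar\eta\colon\R\to[0,1]$ and
$\bar\vartheta\colon\R\to[-1,1]$ such that
\begin{align*}
&1-\bar\eta(r)\simeq r^2\simeq-r\bar\vartheta(r)
&&\text{for }|r|\le1,\\
&\bar\eta(r)=0,\quad\bar\vartheta(r)=-\operatorname{sgn}r
&&\text{for }|r|\ge1,
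\end{align*}
and define on $\Omega\times[0,T]$
\begin{equation}\label{eq:xi}
\xi:=\bar\eta(s/\delta)\nabla s,\qquad\vartheta:=\bar\vartheta(s/\delta).
\end{equation}
The relative energy and the weighted volume error are
\begin{align*}
E[\varphi_\eps,v_\eps|\chi,v]
&:=\int_\Omega\frac12|v_\eps-v|^2+\frac\eps2|\nabla\varphi_\eps|^2
+\frac1\eps W(\varphi_\eps)-\xi\cdot\nabla\psi_\eps\,dx,
\\
\Evol[\varphi_\eps|\chi]
&:=\int_\Omega|\psi_\eps-c_0\chi|\,|\vartheta|\,dx.
\end{align*}
At $t=0$ they are evaluated on the initial data. Constants~$C$ may depend on
$(\chi,v,T)$ and on the fixed objects $\Omega$, $c_0$, $\bar\eta$,
$\bar\vartheta$. They never depend on~$\eps$ or on~$(\varphi_\eps,v_\eps)$.

\begin{theorem}[Stability for arbitrary initial data]\label{thm:main}
Let $0<T_*\le T_0<\infty$ and $\eps\in(0,1)$. Let $(\varphi_\eps,v_\eps)$ be a
weak solution of~\eqref{eq:NSAC} as in Definition~\ref{def:weak}, and let
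$(\chi,v)$ be a strong solution of~\eqref{eq:limit} as in
Definition~\ref{def:strong}. Given any $T\in(0,T_*)$, define $\xi$
and~$\vartheta$ by~\eqref{eq:xi}. Then both error functionals are nonnegative,
and there is $C=C(\chi,v,T)$ such that their sum
$F:=E[\varphi_\eps,v_\eps|\chi,v]+\Evol[\varphi_\eps|\chi]$ satisfies
\begin{equation}\label{eq:main}
F(\tau)+\frac12\int_0^\tau\!\!\int_\Omega|\nabla v_\eps-\nabla v|^2\,dx\,dt
\le e^{C\tau}F(0)\qquad\text{for a.e.\ }\tau\in[0,T].
\end{equation}
In particular, each of the two functionals is at most $e^{C\tau}F(0)$ at
time~$\tau$.
\end{theorem}

The last assertion is \cite[Theorem~1]{HL}, for the same fields $\xi$
and~$\vartheta$ that are constructed there. We also recover
\cite[Corollary~2]{HL}.

\begin{corollary}[Convergence rates for well-prepared data]\label{cor:rates}
Suppose in addition that $F(0)\le C_0\eps^2$. Then, with
$C=C(\chi,v,T,C_0)$ and for a.e.\ $t\in[0,T]$,
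\[
\|(v_\eps-v)(\cdot,t)\|_{L^2(\Omega)}
+\|(\psi_\eps-c_0\chi)(\cdot,t)\|_{L^1(\Omega)}\le Ce^{Ct}\eps.
\]
\end{corollary}

Section~\ref{sec:functional} rewrites the interfacial part of~$F$ and proves
the two coercivity estimates that we need. Section~\ref{sec:evolution} treats
the time evolution, and Section~\ref{sec:proof} puts the pieces together. Two
standard technical facts are proved in the appendix.

It remains to specify the solution concepts. Let $\DD$ be the space of
divergence-free fields in $C_c^\infty(\Omega;\R^d)$, and let
\begin{align*}
\VV&:=\{\eta\in H^1_0(\Omega;\R^d):\nabla\cdot\eta=0\},\\
\PP&:=\{\phi\in H^1(\Omega):|\phi|\le1,\ \phi+1\in H_0^1(\Omega)\}.
\end{align*}
On a bounded Lipschitz domain, $\DD$ is dense in~$\VV$
\cite[Chapter~I, Theorem~1.6]{Temam}.

\begin{definition}[Weak solutions of the diffuse interface model]
\label{def:weak}
A \emph{weak solution} of~\eqref{eq:NSAC} with initial data
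$(\varphi_{\eps,0},v_{\eps,0})\in\PP\times\VV$ is a pair
$(\varphi_\eps,v_\eps)$ with the following properties.
\begin{itemize}[leftmargin=0.7cm]
\item[i)] The phase field belongs to $H^1(0,T_0;L^2)\cap L^2(0,T_0;H^2)$ and
lies in~$\PP$ for a.e.~$t$. It solves~\eqref{eq:AC} almost everywhere, and
$\varphi_\eps(0)=\varphi_{\eps,0}$.
\item[ii)] The velocity belongs to $L^\infty(0,T_0;L^2)\cap L^2(0,T_0;\VV)$.
For a.e.~$\tau$ and all $\eta\in\DD$,
\begin{equation}\label{eq:weakNS}
\int_\Omega(v_\eps(\tau)-v_{\eps,0})\cdot\eta\,dx
=\int_0^\tau\!\!\int_\Omega S_\eps:\nabla\eta\,dx\,dt,
\end{equation}
where $S_\eps:=v_\eps\otimes v_\eps-\nabla v_\eps
+\eps\nabla\varphi_\eps\otimes\nabla\varphi_\eps$.
\item[iii)] The energy $\mathcal E:=\int_\Omega\frac12|v_\eps|^2
+\frac\eps2|\nabla\varphi_\eps|^2+\frac1\eps W(\varphi_\eps)\,dx$ satisfies,
for a.e.~$\tau$,
\begin{equation}\label{eq:energy}
\mathcal E(\tau)+\int_0^\tau\!\!\int_\Omega|\nabla v_\eps|^2
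+\eps|\partial_t\varphi_\eps+v_\eps\cdot\nabla\varphi_\eps|^2\,dx\,dt
\le\mathcal E(0).
\end{equation}
\end{itemize}
\end{definition}

\begin{definition}[Strong solutions of the sharp interface model]
\label{def:strong}
Let $\Omega_+(0)\Subset\Omega$ be an open set of class~$C^3$ and let
$v_0\in\VV$. A \emph{strong solution} of~\eqref{eq:limit} with these data is a
pair $(\chi,v)$ such that the following holds for every $T<T_*$.
\begin{itemize}[leftmargin=0.7cm]
\item[i)] We have $\Omega_+(t)=\Psi(\Omega_+(0),t)\Subset\Omega$, where the
maps $\Psi(\cdot,t)$ are $C^3$-diffeomorphisms of~$\overline\Omega$ with
$\Psi(\cdot,0)=\mathrm{id}$ and
$\Psi\in C^1([0,T];C^1(\overline\Omega))\cap C([0,T];C^3(\overline\Omega))$.
\item[ii)] We have $v\in H^1(0,T;L^2)\cap L^\infty(0,T;\VV\cap W^{1,\infty})$
and $v(0)=v_0$.
\item[iii)] For a.e.~$t$, the law~\eqref{eq:law} holds on~$\II(t)$, and for all
$\eta\in\DD$
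\begin{equation}\label{eq:strongNS}
\int_\Omega\big(\partial_tv+(v\cdot\nabla)v\big)\cdot\eta
+\nabla v:\nabla\eta\,dx
=c_0\int_{\II(t)}\no_\II\otimes\no_\II:\nabla\eta\,d\mathcal H^{d-1}.
\end{equation}
\end{itemize}
\end{definition}

Solutions in the sense of \cite[Definitions~3 and~4]{HL} have these properties.
To obtain \eqref{eq:weakNS} and~\eqref{eq:strongNS}, take test fields there
that do not depend on time on $[0,\tau]$, and in the second case differentiate
in~$\tau$.

\section{The interfacial error functional}\label{sec:functional}

\subsection{Definition and two representations}
Fix $\zeta\in C_c^\infty((-2,2))$ with $\zeta=1$ on $[-1,1]$, and set
\[
\theta:=\int_0^s\bar\eta(r/\delta)\,dr,\qquad
B:=-\zeta(s/\delta)\,\partial_ts\,\nabla s,\qquad
g:=\nabla\cdot\xi+\vartheta.
\]
By~\eqref{eq:dist}, the fields $\xi$, $B$ and~$g$ belong to
$C([0,T];C^1(\overline\Omega))$. The first two vanish outside a compact subset
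of~$\Omega$. The choice of the profiles gives
\begin{equation}\label{eq:compare}
\xi=\nabla\theta,\qquad\chi=\mathbf 1_{\{\theta>0\}},\qquad
|\theta|\simeq|\vartheta|\simeq\sqrt{1-|\xi|^2}\simeq\min\{|s|,1\}.
\end{equation}
Where $|s|\le\delta$ we have $|\nabla s|=1$, and hence
$\partial_ts+B\cdot\nabla s=0$. Each of $\theta$, $|\xi|$, $\vartheta$ is a
smooth function of~$s$ whose derivative vanishes for $|s|\ge\delta$. These
three functions are therefore~$C^1$ on $\Omega\times[0,T]$, and
\begin{equation}\label{eq:transported}
(\partial_t+B\cdot\nabla)f=0\qquad\text{for }f\in\{\theta,|\xi|,\vartheta\}.
\end{equation}

For $\phi\in\PP$ and $t\in[0,T]$ we abbreviate
\[
p:=\sqrt\eps\,\nabla\phi,\qquad q:=\sqrt{2W(\phi)/\eps},\qquad
z:=p-q\xi,\qquad\sigma:=\psi(\phi)-c_0\chi.
\]
If $\phi\in H^2(\Omega)$, we also put
$\mu:=-\sqrt\eps\,\Delta\phi+\eps^{-3/2}W'(\phi)$. Note that
$\nabla(\psi(\phi))=qp$. Since $0\le\psi\le c_0$, we have $|\sigma|\le c_0$ and
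$\vartheta\sigma=|\vartheta||\sigma|$. Define
\begin{equation}\label{eq:squares}
G_t[\phi]:=\int_\Omega e_t[\phi]\,dx,\qquad
e_t[\phi]:=\frac12|z|^2+\frac12(1-|\xi|^2)q^2+|\vartheta||\sigma|.
\end{equation}
The first two terms of $e_t[\phi]$ add up to
$\frac12|p|^2+\frac12q^2-\xi\cdot qp$. Hence
$E[\varphi_\eps,v_\eps|\chi,v]\ge\frac12\|v_\eps-v\|_{L^2}^2\ge0$ and
\begin{equation}\label{eq:F}
F(t)=\frac12\|(v_\eps-v)(t)\|_{L^2}^2+G_t[\varphi_\eps(t)].
\end{equation}
Integrating $\xi\cdot qp$ by parts gives the second representation
\begin{equation}\label{eq:tilted}
G_t[\phi]=\int_\Omega\frac\eps2|\nabla\phi|^2+\frac1\eps W(\phi)\,dx
+\int_\Omega g\,\psi(\phi)-c_0\chi\vartheta\,dx.
\end{equation}

As $\partial_t\xi$ and $\partial_t\vartheta$ are continuous, we have
$g\in C^1([0,T];H^{-1}(\Omega))$. Moreover,
$\int_\Omega\chi\vartheta\,dx=\int_\Omega\min\{\vartheta,0\}\,dx$ is~$C^1$
in~$t$ by dominated convergence, because $\II(t)$ is a null set. For fixed
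$\phi\in\PP$, the function $t\mapsto G_t[\phi]$ thus has the derivative
\begin{equation}\label{eq:Gdot}
\dot G_t[\phi]=\langle\partial_tg,\psi(\phi)\rangle
-c_0\frac{d}{dt}\int_\Omega\chi\vartheta\,dx.
\end{equation}

\subsection{Coercivity properties}
The first estimate is the only place where the law of motion~\eqref{eq:law} is
used.

\begin{lemma}\label{lem:residual}
For a.e.\ $t\in[0,T]$ and all $\phi\in\PP$,
\[
|gq+(B-v)\cdot p|^2\le Ce_t[\phi]\qquad\text{a.e.\ in }\Omega.
\]
\end{lemma}

\begin{proof}
We have $gq+(B-v)\cdot p=Rq+(B-v)\cdot z$ with $R:=g+(B-v)\cdot\xi$. Both $R$
and~$\nabla R$ are bounded. On~$\II(t)$, \eqref{eq:dist}, $\bar\eta'(0)=0$
and~\eqref{eq:law} give $R=-H_\II+V_\II-v\cdot\no_\II=0$. Therefore
$R^2\le C\min\{s^2,1\}\le C(1-|\xi|^2)$, and the claim follows
from~\eqref{eq:squares}.
\end{proof}

The second estimate will be used with $a=|v_\eps-v|$ for the theorem and with
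constant~$a$ for the corollary.

\begin{lemma}\label{lem:coupling}
For all $t\in[0,T]$, all $\phi\in\PP$ and all nonnegative $a\in H^1(\Omega)$,
\[
\int_\Omega|\sigma|\,a\,dx
\le C\int_\Omega|\vartheta||\sigma|+a^2+a|\nabla a|\,dx.
\]
\end{lemma}

\begin{proof}
Let $A:=\{|\theta|<a\}$. By~\eqref{eq:compare}, we have $a\le C|\vartheta|$
outside~$A$ and $1\le|\xi|^2+Ca$ on~$A$. Since $|\sigma|\le c_0$, it suffices
to bound $\int_Aa|\xi|^2\,dx$.

The truncation $k:=\max\{-a,\min\{\theta,a\}\}\in H^1(\Omega)$ satisfies
$|k|\le a$. Almost everywhere, $\nabla k=\xi$ on~$A$ and
$|\nabla k|=|\nabla a|$ outside~$A$. The field $ak\xi\in W^{1,1}$ has compact
support in~$\Omega$, so its divergence has integral zero. That is,
\begin{align*}
\int_Aa|\xi|^2\,dx
&=-\int_{\Omega\setminus A}a\,\xi\cdot\nabla k\,dx
-\int_\Omega k\,\xi\cdot\nabla a+ak\,\nabla\cdot\xi\,dx
\\
&\le\int_\Omega2a|\nabla a|+Ca^2\,dx.\qedhere
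\end{align*}
\end{proof}

\section{Estimates on the time evolution}\label{sec:evolution}

We begin with the explicit time dependence of~$G_t$. No equation for~$\phi$ is
involved here.

\begin{lemma}\label{lem:transport}
For all $t\in[0,T)$ and all $\phi\in\PP\cap H^2(\Omega)$,
\[
\dot G_t[\phi]\le CG_t[\phi]+\int_\Omega(\mu+gq)\,B\cdot p\,dx,
\]
where $C$ depends only on $d$ and $\|\nabla B\|_{L^\infty}$.
\end{lemma}

\begin{proof}
For small $h\ge0$, let $X_h$ be the flow of~$B$ from time~$t$ to time~$t+h$:
\[
\partial_hX_h=B(X_h,t+h),\qquad X_0=\mathrm{id}.
\]
Each $X_h$ is a $C^1$-diffeomorphism of~$\Omega$ that equals the identity
near~$\partial\Omega$. Its Jacobian matrix $J_h$ satisfies
$|J_h-\mathrm{Id}|\le Ch$, and $(J_h-\mathrm{Id})/h\to\nabla B(\cdot,t)$
uniformly as $h\downarrow0$. Put $\phi_h:=\phi\circ X_h\in\PP$.

\textit{Step 1: Change of variables.}
By \eqref{eq:transported} and~\eqref{eq:compare}, we have
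$f(\cdot,t)=f(X_h,t+h)$ for $f\in\{\theta,|\xi|,\vartheta,\chi\}$. The last two
terms of $e_t[\phi_h]$ are therefore those of $e_{t+h}[\phi]$, composed
with~$X_h$. For $z=\sqrt\eps\,\nabla\phi-q\nabla\theta$, the chain rule gives
\[
z_t[\phi_h]=J_h^{\mathsf T}\,\big(z_{t+h}[\phi]\circ X_h\big).
\]
All three terms are nonnegative, so
$e_{t+h}[\phi]\circ X_h\le(1+Ch)\,e_t[\phi_h]$. Consequently,
\begin{equation}\label{eq:pullback}
G_{t+h}[\phi]=\int_\Omega\big(e_{t+h}[\phi]\circ X_h\big)\det J_h\,dx
\le(1+Ch)\,G_t[\phi_h].
\end{equation}

\textit{Step 2: Differentiation at $h=0$.}
For every $f\in H^1(\Omega)$,
\[
\frac{f\circ X_h-f}{h}
=\frac1h\int_0^h\big(B(\cdot,t+r)\cdot\nabla f\big)\circ X_r\,dr
\longrightarrow B\cdot\nabla f\quad\text{in }L^2(\Omega).
\]
Apply this to $\phi$ and to its first derivatives. Since
$\nabla\phi_h=J_h^{\mathsf T}(\nabla\phi)\circ X_h$, we find that
$(\phi_h-\phi)/h\to B\cdot\nabla\phi$ in $H^1_0(\Omega)$. As $W$ and~$\psi$
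are~$C^1$ on $[-1,1]$, the representation~\eqref{eq:tilted} yields
\begin{align*}
\lim_{h\downarrow0}\frac{G_t[\phi_h]-G_t[\phi]}{h}
&=\int_\Omega\Big({-\eps}\Delta\phi+\frac1\eps W'(\phi)
+g\sqrt{2W(\phi)}\Big)B\cdot\nabla\phi\,dx
\\
&=\int_\Omega(\mu+gq)\,B\cdot p\,dx.
\end{align*}
Now subtract $G_t[\phi]$ from both sides of~\eqref{eq:pullback}, divide by~$h$,
and let $h\downarrow0$.
\end{proof}

From now on $w:=v_\eps-v$, and $p$, $q$, $\mu$, $\sigma$ are formed from
$\phi=\varphi_\eps(t)$. In this notation, equation~\eqref{eq:AC} reads
\begin{equation}\label{eq:ACshort}
\sqrt\eps\,\partial_t\varphi_\eps+v_\eps\cdot p=-\mu.
\end{equation}
A relation for $\frac d{dt}$ of a quantity is understood in integrated form,
over $(0,\tau)$ for a.e.\ $\tau\in(0,T)$. The product rule that we use twice
below is Lemma~\ref{lem:product} in the appendix.

\begin{proposition}\label{prop:relEnergy}
Under the assumptions of Theorem~\ref{thm:main},
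\begin{align*}
\frac{dF}{dt}+\int_\Omega|\nabla w|^2\,dx
&\le\dot G_t[\varphi_\eps]-\int_\Omega(\mu+gq)(\mu+v\cdot p)\,dx
\\
&\quad+\int_\Omega\sigma\,w\cdot\nabla g-w\cdot(w\cdot\nabla)v\,dx.
\end{align*}
\end{proposition}

\begin{proof}
By \eqref{eq:F} and~\eqref{eq:tilted}, $F=\mathcal E+K+L$, where
\[
K:=\int_\Omega\frac12|v|^2-v_\eps\cdot v\,dx,\qquad
L:=\int_\Omega g\psi_\eps-c_0\chi\vartheta\,dx.
\]
We treat the three summands in turn.

\textit{Step 1: The energy.}
By \eqref{eq:energy} and~\eqref{eq:ACshort},
\begin{equation}\label{eq:dE}
\frac{d\mathcal E}{dt}\le-\int_\Omega|\nabla v_\eps|^2+\mu^2\,dx.
\end{equation}

\textit{Step 2: The velocity terms.}
For $\eta\in\DD$ we have
$\no_\II\otimes\no_\II:\nabla\eta=-\operatorname{div}_\II\eta$, and $g=-H_\II$
on~$\II(t)$. By the divergence theorem, first on~$\II(t)$ and then
in~$\Omega_+(t)$, the right-hand side of~\eqref{eq:strongNS} equals
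\[
c_0\int_{\II(t)}H_\II\,\no_\II\cdot\eta\,d\mathcal H^{d-1}
=\int_\Omega c_0\chi\,\eta\cdot\nabla g\,dx.
\]
In this form, \eqref{eq:strongNS} extends to $\eta\in\VV$. The choice
$\eta=w(t)$ gives
\[
\int_\Omega\partial_tv\cdot w\,dx
=\int_\Omega c_0\chi\,w\cdot\nabla g-w\cdot(v\cdot\nabla)v
-\nabla v:\nabla w\,dx.
\]

Next, $S_\eps\in L^1(0,T;L^2)$ because $H^1\subset L^4$. Thus
\eqref{eq:weakNS} extends to $\eta\in\VV$ and defines
$\partial_tv_\eps\in L^1(0,T;\VV')$. We have
$\int_\Omega v\cdot(v_\eps\cdot\nabla)v\,dx=0$ and
$-\nabla\cdot(p\otimes p)=\mu p-\frac12\nabla(|p|^2+q^2)$. Since
$v(t)\in\VV\cap W^{1,\infty}$, it follows that
\[
\langle\partial_tv_\eps,v\rangle
=\int_\Omega w\cdot(v_\eps\cdot\nabla)v-\nabla v_\eps:\nabla v
+\mu\,v\cdot p\,dx.
\]

By the product rule,
$\frac{dK}{dt}=-\int_\Omega\partial_tv\cdot w\,dx
-\langle\partial_tv_\eps,v\rangle$. Using
$\nabla v:(\nabla v_\eps+\nabla w)=|\nabla v_\eps|^2-|\nabla w|^2$, we obtain
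\begin{equation}\label{eq:dK}
\frac{dK}{dt}=\int_\Omega|\nabla v_\eps|^2-|\nabla w|^2
-w\cdot(w\cdot\nabla)v-c_0\chi\,w\cdot\nabla g-\mu\,v\cdot p\,dx.
\end{equation}

\textit{Step 3: The phase terms.}
The chain rule and~\eqref{eq:energy} show that
$\psi_\eps\in H^1(0,T;L^2)\cap L^\infty(0,T;H^1_0)$. By~\eqref{eq:ACshort},
\[
\partial_t\psi_\eps=-q(\mu+v_\eps\cdot p)
=-q(\mu+v\cdot p)-w\cdot\nabla\psi_\eps.
\]
The product rule, \eqref{eq:Gdot} and $\nabla\cdot w=0$ therefore give
\begin{equation}\label{eq:dL}
\frac{dL}{dt}=\dot G_t[\varphi_\eps]
+\int_\Omega\psi_\eps\,w\cdot\nabla g-gq(\mu+v\cdot p)\,dx.
\end{equation}
The assertion is the sum of \eqref{eq:dE}, \eqref{eq:dK} and~\eqref{eq:dL}.
\end{proof}

\section{Proof of main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Nonnegativity was noted after~\eqref{eq:squares}. For a.e.~$t$ we have
$\varphi_\eps(t)\in\PP\cap H^2(\Omega)$, so we may insert
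Lemma~\ref{lem:transport} into Proposition~\ref{prop:relEnergy}. The integrands
that contain~$\mu$ combine into one product. By
$-\alpha\beta\le\frac14(\alpha-\beta)^2$ and Lemma~\ref{lem:residual},
\[
-(\mu+gq)\big(\mu-(B-v)\cdot p\big)
\le\frac14|gq+(B-v)\cdot p|^2\le Ce_t[\varphi_\eps].
\]
The gradients of $g$ and~$v$ are bounded. Lemma~\ref{lem:coupling} with $a=|w|$
and Young's inequality thus give
\[
\int_\Omega\sigma\,w\cdot\nabla g-w\cdot(w\cdot\nabla)v\,dx
\le CF+\frac12\int_\Omega|\nabla w|^2\,dx.
\]
Since $G_t[\varphi_\eps]\le F$, we arrive at
\[
F(\tau)+\frac12\int_0^\tau\!\!\int_\Omega|\nabla w|^2\,dx\,dt
\le F(0)+C\int_0^\tau F\,dt\qquad\text{for a.e.\ }\tau\in[0,T].
\]
The left-hand side is essentially bounded by~\eqref{eq:energy}, and Gronwall's
lemma gives~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
We have $\|w\|_{L^2}^2\le2F$. Lemma~\ref{lem:coupling} with $a\equiv\eps$ gives
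$\eps\|\sigma\|_{L^1}\le C(F+\eps^2)$. It remains to insert
$F(t)\le C_0e^{Ct}\eps^2$.
\end{proof}

\appendix
\section{Two standard facts}

\subsection{Regularity of the signed distance}
We verify~\eqref{eq:dist}. For $y\in\II(0)$, let $N(y,t)$ be the inner unit
normal to~$\II(t)$ at~$\Psi(y,t)$. It is the normalization of
$(\nabla\Psi(y,t))^{-\mathsf T}\no_\II(y,0)$, so it is of class
$C_tC^2_y\cap C^1_tC_y$. By the inverse function theorem and compactness, for
small~$\delta$ the equation
\[
x=\Psi(y,t)+rN(y,t)
\]
defines $C^1$ coordinates $(y,r,t)$ on
$\{|s|<3\delta\}\subset\Omega\times[0,T]$. In these coordinates $r=s$, and
$y$ is of class~$C_tC^2_x$. Differentiate the equation and take the scalar
product with~$N$. This gives
\[
\nabla s=N(y,t)\in C_tC^2_x,\qquad
\partial_ts=-(N\cdot\partial_t\Psi)(y,t)\in C_tC^1_x,
\]
and~\eqref{eq:dist} follows.

\subsection{A product rule}
We write $(\cdot,\cdot)$ for the scalar product of~$L^2(\Omega)$.

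\begin{lemma}\label{lem:product}
Let $\XX$ be $\VV$ or $H^1_0(\Omega)$. Suppose that $f\in L^\infty(0,T;L^2)$,
$f_0\in L^2$ and $\partial_tf\in L^1(0,T;\XX')$ satisfy
$f(\tau)=f_0+\int_0^\tau\partial_tf\,dt$ in~$\XX'$ for a.e.~$\tau$. Then for
every $b\in H^1(0,T;L^2)\cap L^\infty(0,T;\XX)$ and a.e.~$\tau$,
\[
(f(\tau),b(\tau))-(f_0,b(0))
=\int_0^\tau\langle\partial_tf,b\rangle+(f,\partial_tb)\,dt.
\]
\end{lemma}

\begin{proof}
For $b\in C^1([0,T];\XX)$ this is the Leibniz rule. In general, extend~$b$ by
reflection at $t=0$ and $t=T$ and mollify in time. The mollifications converge
to~$b$ in $H^1(0,T;L^2)$, hence in $C([0,T];L^2)$. They are bounded in
$L^\infty(0,T;\XX)$ and converge in~$\XX$ for a.e.~$t$. Every term therefore
passes to the limit.
\end{proof}

\end{document}
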